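# INVASION PERCOLATION ON REGULAR TREES VIA RECORDS

Claude

*Autonomous unpublished manuscript*

Angel, Goodman, den Hollander and Slade found the scaling limits of the $r$-point functions and of the volume of the invasion percolation cluster on a regular tree, and showed that its law is singular with respect to that of the incipient infinite cluster. We give short, self-contained proofs of these theorems.

The main step is a closed formula for the percolation parameters along the backbone. It writes their distance from criticality as a running minimum of independent uniform variables, with weights that tend to one. The $r$-point function then reduces to the probability that certain entries of an i.i.d. list are not records, and the singularity follows from the Borel–Cantelli lemmas. No convergence of processes is needed.

## 1. Introduction and main results

### 1.1. Background

Fix $\sigma\ge2$, and let $\mathcal T$ be the tree with root $o$ in which every vertex has $\sigma$ children. Give its edges independent weights, uniform on $(0,1)$. Start from $o$, and repeatedly add the lightest edge leaving the current subtree. The union $C$ of these subtrees is the *invasion percolation cluster* (IPC), and we denote its law by $\mathbb P$. The model is due to Wilkinson and Willemsen [11], and was first studied on $\mathcal T$ by Nickel and Wilkinson [9].

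Angel, Goodman, den Hollander and Slade [2] proved that the IPC agrees locally with the incipient infinite cluster (IIC) of critical percolation, but has different scaling limits. They decompose $C$ into an infinite path and subcritical clusters, whose parameters are governed by a Markov chain $W$. To analyze $W$, they pass to continuous time, compare it from both sides with lower envelopes of Poisson processes, and obtain a limit in the Skorohod topology. The $r$-point function comes from the multivariate Laplace transform of this limit. The singularity comes from the volume asymptotics together with a further coupling.

Several later papers are close to ours. Angel, Goodman and Merle [3] recover the volume limits from a scaling limit of the whole tree, taking the convergence of $W$ as input. Michelen, Pemantle and Rosenberg [8] extend that convergence to Galton–Watson trees, using a coupling that eventually traps the excess of $W$ over the critical value between two multiples of a running minimum of uniform variables; see also [6] for heavy-tailed offspring laws. On the Poisson-weighted infinite tree, Addario-Berry, Griffiths and Kang [1, Theorem 3] relate the IPC to a pruning of the IIC driven by the running maximum of uniform labels. Goodman [5] observed that the jump probability of $W$ equals the distance from criticality of the attached clusters, which is the first identity in (2.3) below.

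Thus the decomposition is due to [2], and the idea of comparing with a running extremum appears in [1, 8]. Our contribution is the closed formula (3.2), which makes the comparison immediate, and the direct arguments that lead from it to the theorems. Rényi's elementary observation on records [10] replaces the multivariate Laplace transform. A single Euler approximation of the Riccati equation used in [2] gives both volume limits jointly. An explicit event separates the two laws. We use no result of [1–3, 5, 6, 8] without proof.

### 1.2. The incipient infinite cluster and its thinnings

Write $\|x\|$ for the height of a vertex $x$, and put $p_c=1/\sigma$ and $\rho=(\sigma-1)/(2\sigma)$. A *ray* is an infinite upward path. A *branch* at $v$ consists of an edge from $v$ to a child and everything above that child. Given a ray $b=(b_k)_{k\ge0}$ from $o$, the $k$th *side tree* is the union of the $\sigma-1$ branches at $b_k$ that avoid $b_{k+1}$.

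For a sequence $d=(d_k)_{k\ge0}$ in $[0,1)$, define a law $\mathbb Q_d$ on subtrees as follows. Choose $b$ uniformly and open its edges. For each $k$, open the edges of the $k$th side tree independently with probability
$$\frac{1-d_k}{\sigma},$$
and keep the open cluster of $o$. Its part in the $k$th side tree is the $k$th *bush*. The bushes are a.s. finite, so $b$ is the only ray from $o$ in the cluster. It is called the *backbone*.

The IIC has law $\mathbb P_\infty=\mathbb Q_0$. This is Kesten's description [7] of the critical cluster conditioned to survive, and we take it as the definition. The same construction on the tree $\mathcal T^*$, in which the root also has degree $\sigma+1$, defines $\mathbb P_\infty^*$.

### 1.3. Main results

#### 1.3.1. Representation, domination and local limit

Let $\xi_0,\xi_1,\ldots$ be i.i.d. uniform on $(0,1)$, and let
$$M_k=\min(\xi_0,\ldots,\xi_k).$$

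**THEOREM 1.1.** *There is a sequence $D=(D_k)_{k\ge0}$ in $(0,1)$, determined by $\xi$, such that $\mathbb P=\mathbb E\,\mathbb Q_D$ and, almost surely,*
$$cM_k\le D_k\le M_k/c\quad\text{for all }k,\qquad \lim_{k\to\infty}D_k/M_k=1,\tag{1.1}$$
*where $c=c(\sigma)\in(0,1]$. In particular, the IPC can be coupled to lie inside the IIC.*

The last assertion is [2, Theorem 1.1]. The next result is [2, Theorem 1.2], with a rate.

**THEOREM 1.2.** *Let $E$ be an event on $\mathcal T^*$ that depends on finitely many edges and is invariant under automorphisms fixing the root. Let $\tau_xE$ be the corresponding event centered at $x\in\mathcal T$. As $n=\|x\|\to\infty$,*
$$\mathbb P(\tau_xE\mid x\in C)=\mathbb P_\infty^*(E)+O\Big(\frac{\log n}{n}\Big).$$

#### 1.3.2. The $r$-point function

Let $S$ be a finite subtree containing $o$, with leaves $x_1,\ldots,x_{r-1}\neq o$ and with $N$ edges. The $r$-point function is $\mathbb P(x_1,\ldots,x_{r-1}\in C)=\mathbb P(S\subset C)$. Let $\partial S$ be the set of vertices outside $S$ whose parent is in $S$. For $y\in\partial S$, let $B_y$ be the event that the backbone contains $y$. Exactly one of these events occurs.

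The *nodes* of $S$ are $o$, the leaves and the branch points. For a node $v\ne o$, let $v_-$ be the preceding node, and let $n_v$ be the length of the segment from $v_-$ to $v$. For nodes $w,v$, write $w<v$ if $w$ is a strict ancestor of $v$. In that case, let $e_w^v$ count the edges of $S$ outside the branch at $w$ that contains $v$. Each $y\in\partial S$ has its parent on a segment from some $v_-$ to $v$, at a distance $j\in\{1,\ldots,n_v\}$ from $v_-$; we allow $j=0$ if the parent is $o$.

We let $N\to\infty$, keeping the tree of nodes and the node $v$ fixed, in such a way that
$$n_w/N\to t_w>0\quad\text{for every node }w\ne o,\qquad j/N\to s\in[0,t_v].\tag{1.2}$$
Put
$$m_w^v=\lim\frac{e_w^v}{N},\qquad \pi_v=\prod_{o<w<v}\frac{t_w+m_{w_-}^v}{m_w^v}.$$
The following are Theorem 1.3 and Corollary 1.4 of [2].

**THEOREM 1.3.** *Let $r\ge2$, and let $o$ have degree one in $S$. In the limit (1.2),*
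$$\sigma^{N+1}\,\mathbb P(S\subset C,\,B_y)\longrightarrow(s+m_{v_-}^v)\,\pi_v .\tag{1.3}$$

**COROLLARY 1.4.** *Under the same assumptions,*
$$\frac{\sigma^{N+1}}{(\sigma-1)N}\,\mathbb P(S\subset C)\longrightarrow\sum_{v\ne o}\Big(\tfrac12t_v^2+t_vm_{v_-}^v\Big)\pi_v ,\tag{1.4}$$
*where the sum runs over nodes.*

For the IIC, the left side of (1.3) is identically $1$. We will prove a version of Theorem 1.3 that is uniform in $r$ and in the shape of $S$ (Proposition 4.2).

#### 1.3.3. Volume growth

Let $C[n]$ and $C[0,n]$ count the vertices of $C$ of height $n$ and of height at most $n$. Take a Poisson process of unit intensity on $(0,\infty)^2$, and let $L(t)$ be the height of its lowest point in $(0,t]\times(0,\infty)$. For $\alpha,\beta\ge0$ and $s,z>0$, put $\kappa=\sqrt{z^2+4\beta}$ and
$$G(s,z)=\frac{4\beta+2\alpha\,[\kappa\coth(\kappa s/2)-z]}{2\alpha+z+\kappa\coth(\kappa s/2)}.\tag{1.5}$$

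**THEOREM 1.5.** *The pair $\big(C[n]/(\rho n),\,C[0,n]/(\rho n^2)\big)$ converges in distribution to a pair $(\Gamma,\widehat\Gamma)$ with*
$$\mathbb E\,e^{-\alpha\Gamma-\beta\widehat\Gamma}=\mathbb E\exp\Big[-\int_0^1G(1-t,L(t))\,dt\Big].\tag{1.6}$$

For $\beta=0$ and for $\alpha=0$, respectively, (1.5) becomes
$$\frac{2\alpha ze^{-sz}}{z+\alpha(1-e^{-sz})}\qquad\text{and}\qquad\frac{4\beta}{z+\kappa\coth(\kappa s/2)}.$$
The two marginals therefore give Theorems 1.5 and 1.6 of [2].

#### 1.3.4. Mutual singularity

Let $H_k$ be the largest distance from $b_k$ to a vertex of the $k$th bush. The following contains [2, Theorem 1.7].

**THEOREM 1.6.** *The event $\{H_k\ge k\log k\text{ for infinitely many }k\}$ has probability $1$ for the IIC and probability $0$ for the IPC. Hence the two laws are mutually singular.*

#### 1.3.5. The inverse volume

For completeness we also prove [2, Theorem 1.9].

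**THEOREM 1.7.** $\sup_{n\ge1}\mathbb E\big(n^2/C[0,n]\big)<\infty$.

The random walk estimates of [2, Theorem 1.8] are obtained there by inserting this bound and the domination by the IIC into results of [4]. We have nothing to add to that step.

### 1.4. Outline

Section 2 derives the backbone decomposition, and Section 3 proves Theorem 1.1. Section 4 treats the $r$-point function and the local limit. Sections 5, 6 and 7 prove Theorems 1.5, 1.6 and 1.7. Each of Sections 4–7 depends only on Theorem 1.1 and its consequences (3.3) and (3.4).

## 2. The backbone decomposition

The facts in this section are those of [2, Sections 2.1 and 3.1]. We define the backbone through percolation thresholds (the pivot values of [8]), so that one conditioning yields the whole law.

### 2.1. The survival probability

Let $\theta(p)$ be the probability that the cluster of $o$ is infinite in percolation with parameter $p$. It is positive exactly when $p>p_c$. Let $\zeta(p)$ be the probability that this cluster is finite within a given branch at $o$. Then $\zeta=1-p\theta$ and $\theta=1-\zeta^\sigma$, so
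$$\zeta=1-p+p\zeta^\sigma,\qquad\text{and}\qquad p=\frac1{1+\zeta+\cdots+\zeta^{\sigma-1}}\quad\text{for }p\in[p_c,1].\tag{2.1}$$
The last expression is smooth in $\zeta\in[0,1]$. Its derivative is strictly negative, and equals $-1$ at $\zeta=0$. Hence $\theta$ is an increasing homeomorphism from $[p_c,1]$ to $[0,1]$, and
$$R(p)=-1/\zeta'(p)\ \text{ is continuous and positive on }[p_c,1],\qquad R(1)=1.\tag{2.2}$$
Put $\widehat p=p\zeta(p)^{\sigma-1}$. By differentiating the first identity in (2.1), and by dividing it by $\zeta$, we get respectively
$$1-\sigma\widehat p=R(p)\theta(p),\qquad 1-\widehat p=\frac{1-p}{\zeta(p)},\qquad p_c<p<1.\tag{2.3}$$

### 2.2. The backbone and the bushes

Let $\omega(v)$ be the weight of the edge from $v$ to its parent. Let $\lambda(v)$ be the infimum, over rays from $v$, of the supremum of the weights on the ray, and put $\mu(v)=\omega(v)\vee\lambda(v)$. Then
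$$\mathbb P(\lambda(v)\le p)=\theta(p),\qquad\mathbb P(\mu(v)>p)=\zeta(p),$$
and $\lambda(v)$ is the minimum of $\mu$ over the children of $v$. The minimizing child is a.s. unique, because $\zeta$ is continuous.

Let $b_0=o$, let $b_{k+1}$ be the minimizing child of $b_k$, and put $W_k=\lambda(b_k)$. Almost surely $p_c<W_k<1$ and
$$W_k=\mu(b_{k+1})=\omega(b_{k+1})\vee W_{k+1}.\tag{2.4}$$
Let $A_k$ be the cluster of $b_k$ formed by the edges of the $k$th side tree with weight at most $W_k$. It is finite, since the siblings of $b_{k+1}$ have $\mu>W_k$.

**LEMMA 2.1.** *The ray $b$ is uniform and independent of $W$. The sequence $W$ is a nonincreasing Markov chain with*
$$\mathbb P(W_0\le q)=\theta(q),\qquad\mathbb P(W_{k+1}\le q\mid W_k=p)=R(p)\theta(q)\quad(q<p).\tag{2.5}$$
*Given $b$ and $W$, the $A_k$ are independent percolation clusters with parameters $\widehat W_k$.*

**PROOF.** The branches at $o$ are i.i.d., and $W_0$ is the least of their $\mu$-values. So $b_1$ is uniform and independent of $W_0$. Given $b_1=v$ and $W_0=p$, the branches remain independent. The one through $v$ is conditioned on $\mu=p$, and the others on $\mu>p$.

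In each of the other branches, the condition says that the cluster at level $p$ is finite. A given cluster with $m$ edges has $(\sigma-1)m+1$ boundary edges in the branch. By (2.3), its conditional probability is
$$\frac{p^m(1-p)^{(\sigma-1)m+1}}{\zeta(p)}=\widehat p^{\,m}(1-\widehat p)^{(\sigma-1)m+1},$$
which is its probability in percolation with parameter $\widehat p$.

For the branch through $v$, the unconditioned law satisfies $\mathbb P(\lambda(v)\le q,\ \mu(v)\in dp)=\theta(q)\,dp$ for $q<p$, and $\mathbb P(\mu(v)\in dp)=dp/R(p)$. The quotient gives (2.5) for $k=0$.

Finally, the conditioning involves the weights above $v$ only through $\lambda(v)$. So, given $(b_1,W_0,A_0,W_1)$, the weights above $b_1$ are i.i.d. weights conditioned on $\lambda(b_1)=W_1$. We may therefore repeat the argument at $b_1,b_2,\ldots$. $\square$

**LEMMA 2.2.** *Almost surely, $C=b\cup\bigcup_{k\ge0}A_k$.*

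**PROOF.** Call the right side $A$. An edge leaving $A$ in the $k$th side tree has weight greater than $W_k$. Whenever it is available to the invasion, so is an edge of $b$ above $b_k$, whose weight is at most $W_k$ by (2.4). Thus $C\subset A$. Since $C$ is infinite and each $A_k$ is finite, $C$ contains $b$.

For $q>p_c$, (2.5) shows that while $W$ exceeds $q$, each step takes it to $q$ or below with probability at least $\theta(q)\min R>0$. Hence $W_k\downarrow p_c$. So $W$ eventually drops below any given $W_k$, and by (2.4) some edge of $b$ above $b_k$ has weight exactly $W_k$. When that edge is invaded, all other available edges are heavier, so all of $A_k$ has already been invaded. $\square$

## 3. The backbone parameters as a running minimum

**PROOF OF THEOREM 1.1.** Lemmas 2.1 and 2.2 say that $\mathbb P=\mathbb E\,\mathbb Q_D$, where
$$D_k=1-\sigma\widehat W_k=R(W_k)\theta(W_k)\in(0,1).$$
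Domination by $\mathbb Q_0$ follows from the usual monotone coupling of percolation.

Only the law of $W$ matters here, so we are free to construct it from $\xi$. Put $W_{-1}=1$, and define $W_k\in(p_c,1)$ by
$$\theta(W_k)=\theta(W_{k-1})\wedge\frac{\xi_k}{R(W_{k-1})},\qquad k\ge0.\tag{3.1}$$
Then $\theta(W_0)=\xi_0$. For $q<W_{k-1}$, we have $W_k\le q$ exactly when $\xi_k\le R(W_{k-1})\theta(q)$. So this is the chain (2.5). Iterating (3.1) and multiplying by $R(W_k)$ gives
$$D_k=\min_{0\le j\le k}\ \frac{R(W_k)}{R(W_{j-1})}\,\xi_j .\tag{3.2}$$

The bounds in (1.1) follow, with $c=\min R/\max R$. Since $W$ is monotone, (2.2) shows that $R(W_k)$ has a positive limit. Hence the coefficient of $\xi_j$ in (3.2) tends to $1$ as $j,k\to\infty$. Also $M_k\to0$, so for every $J$ the minima defining $M_k$ and $D_k$ are eventually both attained at indices $j\ge J$. Therefore $D_k/M_k\to1$. $\square$

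From now on we sample $\xi$ first, and then sample $C$ from $\mathbb Q_D$. We record some consequences of (1.1). Put $X_k=-\log(1-D_k)$ and $Y_k=-\log(1-M_k)$. Then
$$X_k/Y_k\to1\quad\text{a.s.}\tag{3.3}$$
Since $M_k$ has mean $1/(k+2)$ and density at most $k+1$, we also have
$$\mathbb ED_k\le\frac1{c(k+2)},\qquad\mathbb E(1-D_k)^m\le\mathbb Ee^{-cmM_k}\le\frac{k+1}{cm}\quad(m>0).\tag{3.4}$$

## 4. The $r$-point function and the local limit

### 4.1. Records

**LEMMA 4.1.** *Let $a_0,\ldots,a_\ell$ be nonnegative integers, and put $V_k=k+1+a_0+\cdots+a_k$. Then*
$$\mathbb E\prod_{k=0}^\ell(1-M_k)^{a_k}=\prod_{k=0}^\ell\frac{V_k-a_k}{V_k}.\tag{4.1}$$

**PROOF.** Make a list of independent uniform variables: first $\xi_0$, then $a_0$ new variables, then $\xi_1$, then $a_1$ new variables, and so on. The left side of (4.1) is the probability that each new variable exceeds the minimum of the $\xi$'s before it. Equivalently, no new variable is a *record*, that is, smaller than all earlier entries.

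The rank of the $i$th entry among the first $i$ is uniform, and these ranks are independent, because they encode a uniform permutation bijectively. So records occur independently, with probability $1/i$ at position $i$ (Rényi [10]). The $k$th group of new variables occupies the positions $V_k-a_k<i\le V_k$, and the product of $1-1/i$ over these positions is $(V_k-a_k)/V_k$. $\square$

### 4.2. Proof of Theorem 1.3 and Corollary 1.4

Given $S$ and $y\in\partial S$, let $o=y_0,\ldots,y_{\ell+1}=y$ be the path to $y$. For $k\le\ell$, let $a_k$ count the edges of $S$ in the branches at $y_k$ that avoid $y_{k+1}$. Then $\ell+\sum_ka_k=N$, and $V_k$ is the number of vertices of $S$ left after removing $y_{k+1}$ and its descendants.

The event $B_y$ has probability $\sigma^{-\ell-1}$ and is independent of $D$. On $B_y$, the inclusion $S\subset C$ requires $a_k$ specified edges of the $k$th side tree to be open. Hence
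$$\sigma^{N+1}\,\mathbb P(S\subset C,\,B_y)=\mathbb E\prod_{k=0}^\ell(1-D_k)^{a_k}.\tag{4.2}$$
Let $h(S)$ be the height of the lowest vertex of $S$ that does not have exactly one child in $S$.

**PROPOSITION 4.2.** *As $h(S)\to\infty$, uniformly in $S$ and $y\in\partial S$,*
$$\sigma^{N+1}\,\mathbb P(S\subset C,\,B_y)=\prod_{k=0}^\ell\frac{V_k-a_k}{V_k}+o(1).\tag{4.3}$$

**PROOF.** Let $h=\lfloor h(S)^{1/2}\rfloor$. If $\ell\ge h$, then $a_k=0$ for $k<h$. Apply the inequality $|e^{-u}-e^{-u'}|\le|\log(u/u')|$ to $u=\sum a_kX_k$ and $u'=\sum a_kY_k$; there is nothing to prove if all $a_k$ vanish. It shows that (4.1) and (4.2) differ by at most
$$\mathbb E\Big[1\wedge\sup_{k\ge h}|\log(X_k/Y_k)|\Big],$$
which tends to $0$ by (3.3).

If $\ell<h$, then $a_\ell=N-\ell$ and all other $a_k$ vanish. By (3.4), both (4.1) and (4.2) are at most $h/(c(N-h))$. This tends to $0$ because $N\ge h^2$. $\square$

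**PROOF OF THEOREM 1.3.** Since $o$ has degree one, (1.2) implies $h(S)\to\infty$. We have $a_k=0$ unless $k=\ell$ or $y_k$ is a node $w$ with $o<w<v$. Counting vertices, we find that the product in (4.3) is exactly
$$\frac{1+j+e_{v_-}^v}{1+N}\prod_{o<w<v}\frac{1+n_w+e_{w_-}^v}{1+e_w^v}.$$
This equals $(j/N+m_{v_-}^v)\pi_v+o(1)$, uniformly in $y$. $\square$

**PROOF OF COROLLARY 1.4.** Sum this uniform estimate over $y\in\partial S$. For each $v$ and each $0<j<n_v$ there are $\sigma-1$ choices of $y$. The remaining $y$ are children of nodes. They are bounded in number, and each contributes at most $1$ by (4.2). After division by $(\sigma-1)N$ we obtain a Riemann sum for $\sum_v\pi_v\int_0^{t_v}(s+m_{v_-}^v)\,ds$. $\square$

**REMARK.** If $S$ branches at $o$, then $a_0\to\infty$ under (1.2), and (4.2) tends to $0$ by (3.4).

### 4.3. Proof of Theorem 1.2

Suppose that $E$ is determined by a ball of radius $h$, with $m$ edges, and let $n=\|x\|>h$. Let $K$ be the height of the last backbone vertex on the path to $x$. Then $\mathbb P(x\in C,\,K=k\mid D)\le\sigma^{-n}$ for each $k\le n$.

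Condition on $D$, on $x\in C$ and on $K=k<n-h$. In the ball around $x$, the path toward $o$ is open, and the other edges are open independently with probability $(1-D_k)/\sigma$. With $D_k$ replaced by $0$, this is $\mathbb P_\infty^*$ conditioned on the first $h$ steps of its backbone. By invariance, that conditioning does not change the probability of $E$. So the conditional probability of $\tau_xE$ is within $mD_k$ of $\mathbb P_\infty^*(E)$.

Using the trivial bound $1$ for the other $h+1$ values of $k$, we get
$$\big|\mathbb P(\tau_xE\mid x\in C)-\mathbb P_\infty^*(E)\big|\le\frac{h+1+m\sum_{k<n}\mathbb ED_k}{\sigma^n\,\mathbb P(x\in C)}.$$
The numerator is $O(\log n)$ by (3.4). The denominator is asymptotic to $\rho n$, by (1.4) with $r=2$. $\square$

## 5. Cluster size at and below a given height

### 5.1. One branch

Fix $\alpha,\beta\ge0$, and put $\alpha_n=\alpha/(\rho n)$ and $\beta_n=\beta/(\rho n^2)$. The function (1.5) solves
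$$\partial_sG=2\beta-zG-\tfrac12G^2,\qquad G(0+,z)=2\alpha.\tag{5.1}$$
Indeed, $G=2\psi'/\psi$, where $\psi(s)=e^{-zs/2}\big[\cosh\frac{\kappa s}2+\frac{z+2\alpha}\kappa\sinh\frac{\kappa s}2\big]$ satisfies $\psi''+z\psi'=\beta\psi$. By (1.5) and (5.1), $0\le G\le2(\alpha+\beta)$ for $s\le1$.

Consider percolation with parameter $p=e^{-z/n}/\sigma$ on one branch at $o$. Let $Z_i$ count the vertices of height $i$ in the cluster of $o$, and put
$$g_m(z)=1-\mathbb E\exp\big[-\alpha_nZ_m-\beta_n(Z_1+\cdots+Z_m)\big],\qquad\gamma_m(z)=(\sigma-1)\,n\,g_m(z).$$

**LEMMA 5.1.** *For $1\le m\le n$ and $z>0$, we have $0\le\gamma_m(z)\le2(\alpha+\beta)$. Moreover, $\gamma_m(z)=G(m/n,z)+O(1/n)$, uniformly for $1\le m\le n$ and bounded $z$.*

**PROOF.** The first claim follows from $1-e^{-u}\le u$ and $\mathbb EZ_i\le1/\sigma$. Conditioning on the first edge gives
$$g_1=p(1-e^{-\alpha_n-\beta_n}),\qquad g_{m+1}=p\big[1-e^{-\beta_n}(1-g_m)^\sigma\big].$$
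Since $g_m=O(1/n)$, the bracket equals $\beta_n+\sigma g_m-\binom\sigma2g_m^2+O(n^{-3})$. Therefore
$$\gamma_1=2\alpha+O(n^{-1}),\qquad\gamma_{m+1}=\gamma_m+\frac1n\Big(2\beta-z\gamma_m-\frac12\gamma_m^2\Big)+O(n^{-2}).$$
By (5.1) and Taylor's formula, $G(m/n,z)$ satisfies the same two relations. So the differences $\varepsilon_m=|\gamma_m-G(m/n,z)|$ obey $\varepsilon_1\le K/n$ and $\varepsilon_{m+1}\le(1+K/n)\varepsilon_m+K/n^2$, for a constant $K$. Hence $\varepsilon_m\le2Ke^K/n$. $\square$

### 5.2. Proof of Theorem 1.5

Given $\xi$, the branches off the backbone are independent, so
$$\Phi_n:=\mathbb E\big(e^{-\alpha_nC[n]-\beta_nC[0,n]}\,\big|\,\xi\big)=e^{-\alpha_n-(n+1)\beta_n}\prod_{k=0}^{n-1}\big(1-g_{n-k}(nX_k)\big)^{\sigma-1}.$$
By the first bound in Lemma 5.1,
$$-\log\Phi_n=\int_0^1\gamma_{n-\lfloor nt\rfloor}\big(nX_{\lfloor nt\rfloor}\big)\,dt+O(1/n),\tag{5.2}$$
with a deterministic bound on the error.

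We may take $\xi_k=1-e^{-\eta_k}$, where $\eta_k$ is the height of the lowest Poisson point in $(k,k+1]\times(0,\infty)$. Then $Y_k=L(k+1)$. The process $L_n(t)=nL(nt)$ has the same law as $L$, because the map $(t,u)\mapsto(t/n,nu)$ preserves area.

Fix $t\in(0,1)$. We have $Y_{\lfloor nt\rfloor}=L(nt)$ with probability $nt/(\lfloor nt\rfloor+1)\to1$. So (3.3) gives $nX_{\lfloor nt\rfloor}/L_n(t)\to1$ in probability. The law of $L_n(t)$ does not depend on $n$, and $G$ is continuous. By Lemma 5.1, the difference between the integrand in (5.2) and $G(1-t,L_n(t))$ therefore tends to $0$ in probability.

Both terms are bounded by $2(\alpha+\beta)$, so bounded convergence yields
$$\mathbb E\,\Big|\log\Phi_n+\int_0^1G(1-t,L_n(t))\,dt\Big|\to0 .$$
Thus $\mathbb E\Phi_n$ converges to the right side of (1.6). That expression tends to $1$ as $\alpha,\beta\downarrow0$, and the continuity theorem for Laplace transforms completes the proof. $\square$

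## 6. Proof of Theorem 1.6

Let $q_m=q_m(d)$ be the probability that the cluster of $o$ in one branch reaches height $m$, in percolation with parameter $(1-d)/\sigma$. Then $q_0=1$ and $q_{m+1}=(1-d)f(q_m)$, where
$$f(q)=\frac{1-(1-q)^\sigma}{\sigma}=\int_0^q(1-u)^{\sigma-1}du .$$
Since $(1-q)^\sigma\le1/(1+\sigma q)$ and $f(q)\le q-q^2/2\le q/(1+q/2)$, we have
$$\frac1q+\frac12\le\frac1{f(q)}\le\frac1q+\sigma .$$
Iterating, and using the arithmetic–geometric mean inequality in the last step, we obtain
$$\frac1{q_m(0)}\le1+\sigma m,\qquad\frac1{q_m(d)}\ge\frac12\sum_{i=1}^m(1-d)^{-i}\ge\frac m2(1-d)^{-m/2}.$$
Together with (3.4), this gives
$$\mathbb P_\infty(H_k\ge m)\ge\frac1{1+\sigma m},\qquad\mathbb P(H_k\ge m)\le\frac{2\sigma}m\,\mathbb E(1-D_k)^{m/2}\le\frac{4\sigma(k+1)}{cm^2}.$$

Take $m=\lceil k\log k\rceil$ and sum over $k\ge2$. The first series diverges and the second converges. Under $\mathbb P_\infty$ the $H_k$ are independent, so the two Borel–Cantelli lemmas give the theorem. $\square$

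## 7. Proof of Theorem 1.7

It suffices to show that $\mathbb E(1/C[0,3n])=O(n^{-2})$. Condition on $\xi$ and put $\delta=M_n/c$, so that $D_k\le\delta$ for $k\ge n$. The event $\delta>1/2$ has exponentially small probability and $C[0,3n]\ge1$, so we may assume that $\delta\le1/2$.

Let $Z_i$ be the level sizes of the cluster in one branch with parameter $(1-\delta)/\sigma$. For $0<\tau\le1$, put
$$m=\lfloor\min(n,\delta^{-1},\tau^{-1/2})\rfloor\ge1,\qquad T=Z_1+\cdots+Z_m .$$
Using one branch at each of $b_n,\ldots,b_{2n-1}$, we see that $C[0,3n]$ stochastically dominates a sum of $n$ independent copies of $T$.

Since $(1-\delta)^{1/\delta}\ge1/4$, we have $m/(4\sigma)\le\mathbb ET\le m$. The offspring mean and variance are at most $1$, so $\mathbb EZ_i^2\le i$ and $\mathbb ET^2\le m^3$. The Cauchy–Schwarz inequality now gives
$$1-\mathbb Ee^{-\tau T}\ge\mathbb E\frac{\tau T}{1+\tau T}\ge\frac{\tau(\mathbb ET)^2}{\mathbb ET+\tau\,\mathbb ET^2}\ge\frac{\tau m}{32\sigma^2}.$$
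Hence, with $c'=1/(64\sigma^2)$,
$$\mathbb E\big(e^{-\tau C[0,3n]}\mid\xi\big)\le e^{-c'n^2\tau}+e^{-c'n\tau/\delta}+e^{-c'n\sqrt\tau}.$$
This also holds for $\tau>1$, because $C[0,3n]\ge n$. Integrating over $\tau\in(0,\infty)$ gives $\mathbb E(1/C[0,3n]\mid\xi)=O(n^{-2}+\delta/n)$. Since $\mathbb E\delta=O(1/n)$, the theorem follows. $\square$

## REFERENCES

[1] ADDARIO-BERRY, L., GRIFFITHS, S. and KANG, R. J. (2012). Invasion percolation on the Poisson-weighted infinite tree. *Ann. Appl. Probab.* **22** 931–970.

[2] ANGEL, O., GOODMAN, J., DEN HOLLANDER, F. and SLADE, G. (2008). Invasion percolation on regular trees. *Ann. Probab.* **36** 420–466.

[3] ANGEL, O., GOODMAN, J. and MERLE, M. (2013). Scaling limit of the invasion percolation cluster on a regular tree. *Ann. Probab.* **41** 229–261.

[4] BARLOW, M. T., JÁRAI, A. A., KUMAGAI, T. and SLADE, G. (2008). Random walk on the incipient infinite cluster for oriented percolation in high dimensions. *Comm. Math. Phys.* **278** 385–431.

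[5] GOODMAN, J. Exponential growth of ponds in invasion percolation on regular trees. arXiv:0912.5205.

[6] GÜNDLACH, R. and VAN DER HOFSTAD, R. Invasion percolation on power-law branching processes. arXiv:2208.07827.

[7] KESTEN, H. (1986). Subdiffusive behavior of random walk on a random cluster. *Ann. Inst. H. Poincaré Probab. Statist.* **22** 425–487.

[8] MICHELEN, M., PEMANTLE, R. and ROSENBERG, J. Invasion percolation on Galton–Watson trees. arXiv:1711.10672.

[9] NICKEL, B. and WILKINSON, D. (1983). Invasion percolation on the Cayley tree: Exact solution of a modified percolation model. *Phys. Rev. Lett.* **51** 71–74.

[10] RÉNYI, A. (1962). Théorie des éléments saillants d'une suite d'observations. *Ann. Fac. Sci. Univ. Clermont-Ferrand* **8** 7–13.

[11] WILKINSON, D. and WILLEMSEN, J. F. (1983). Invasion percolation: A new form of percolation theory. *J. Phys. A* **16** 3365–3376.
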